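\documentclass{llncs}
\usepackage{amsmath}
\newtheorem{branchrule}{Rule}
\newtheorem{observation}{Observation}

\begin{document}

\title{Contracting graphs to paths and trees\\ without color coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The problems {\sc Path-Contractibility} and {\sc Tree-Contractibility} ask whether $k$ edge contractions suffice to turn an $n$-vertex graph into a path or into an acyclic graph. Heggernes, van 't Hof, L\'ev\^eque, Lokshtanov and Paul gave algorithms for them with running times $4^{k+O(\log^2 k)}+n^{O(1)}$ and $4.88^k\,n^{O(1)}$. Their proof relies on color coding, universal sets, a linear kernel, and a fast algorithm for {\sc Connected Vertex Cover}. We give a short, self-contained proof of both bounds that needs none of these. We list candidates for the vertex sets to be contracted, and assemble a solution from the list with one recurrence. For trees, the list comes from a single branching rule followed by a breadth-first search. The algorithms are deterministic. They run in time $2^k\,n^{O(1)}$ for paths, which matches a known bound, and in time $4^k\,n^{O(1)}$ for trees.
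\end{abstract}

\section{Introduction}

For a graph class $\Pi$, an instance of $\Pi$-{\sc Contractibility} consists of a graph $G$ on $n$ vertices and an integer $k\ge 0$, and we must decide whether some sequence of at most $k$ edge contractions takes $G$ into $\Pi$. Taking $\Pi$ to be the paths or the acyclic graphs gives {\sc Path-Contractibility} and {\sc Tree-Contractibility}. Both are NP-complete~\cite{AH83,BV87}. Heggernes, van 't Hof, L\'ev\^eque, Lokshtanov and Paul~\cite{HHLLP11} began their parameterized study. Their main result is a pair of deterministic algorithms, with running time $4^{k+O(\log^2k)}+n^{O(1)}$ for paths and $4.88^k\,n^{O(1)}$ for trees.

Both algorithms use color coding~\cite{AYZ95}: they color the vertices at random with two colors and then refine the monochromatic components. For paths, the refinement distinguishes five cases and is run on a linear kernel. For trees, it guesses the size of the largest contracted set and calls a parameterized algorithm for {\sc Connected Vertex Cover}. The randomness is then removed with the universal sets of Naor, Schulman and Srinivasan~\cite{NSS95}. The journal version~\cite{HHLLP14} states the bound $2^{k+o(k)}+n^{O(1)}$ for paths, and for trees a deterministic bound of $4.98^k\,n^{O(1)}$ and a randomized bound of $4^k\,n^{O(1)}$. Substituting Cygan's algorithm for {\sc Connected Vertex Cover}~\cite{Cygan12} in the proof of~\cite{HHLLP11} gives $4^{k+O(\log^2 k)}\,n^{O(1)}$ deterministically. For paths, Krithika, Kutty Malu and Tale~\cite{KKT24} reached $2^k\,n^{O(1)}$ without color coding. For trees, all proofs of a single exponential bound that we know use color coding, as do those for related classes~\cite{AST17,KMT23}.

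Here we prove both bounds of~\cite{HHLLP11} from first principles. A solution is a partition of the vertices into connected sets, called witness sets. Given a list of candidate witness sets, one recurrence finds the best path or tree that can be built from the list (Lemma~\ref{lem:assemble}). Hence we only need to search for {\em one witness set at a time}, and for this a direct branching is enough. This gives running time $2^k\,n^{O(1)}\le 4^k+n^{O(1)}$ for paths (Theorem~\ref{thm:path}) and $4^k\,n^{O(1)}$ for trees (Theorem~\ref{thm:tree}). There is no randomness to remove, and no kernel or outside algorithm is used. The kernelization results of~\cite{HHLLP11} are a separate matter, which we do not revisit.

Several ingredients come from earlier work, although we prove all that we use. Dynamic programming over candidate witness sets was applied to paths by Agrawal et al.~\cite{AFLST20} and in~\cite{KKT24}, with the enumeration of Fomin and Villanger~\cite{FV12}. Our path algorithm is a shortened form of the one in~\cite{KKT24}, which solves a more general problem. Lemma~\ref{lem:assemble} extends this approach to trees, in the style of Bouchitt\'e and Todinca~\cite{BT01}. From~\cite{HHLLP11} we take the reduction to 2-connected graphs, the fact that one-vertex witness sets are then leaves, the count of the vertices in larger witness sets, and the idea of exchanging a witness set for an equally good one. Following a branching by a Steiner tree computation is a known method for {\sc Connected Vertex Cover}~\cite{MRR08,Cygan12}. In particular, Lemma~\ref{lem:steiner} and the idea of charging its cost to the branching appear in~\cite{Cygan12}. What is new, as far as we know, is Rule~\ref{rule:branch} with its analysis, which lists candidate witness sets for trees.

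\section{Definitions and notation}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices. We write $N(v)$ for the set of neighbors of a vertex $v$, and $N(X)$ for the set of vertices outside $X\subseteq V$ that have a neighbor in $X$. We identify connected components with their vertex sets, and let $c(X)$ be the number of components of the induced subgraph $G[X]$. The set $X$ is {\em connected} if $c(X)=1$. Two disjoint sets are {\em adjacent} if an edge joins them. We call a graph {\em 2-connected} if it is connected and has no cut vertex. The {\em blocks} of $G$ are its maximal 2-connected subgraphs.

A {\em witness structure} of $G$ is a partition $\mathcal W$ of $V$ into connected sets, called {\em witness sets}. A witness set is {\em small} if it has one vertex, and {\em big} otherwise. The graph $G/\mathcal W$ has the witness sets as its vertices, with an edge between any two adjacent ones. The graphs that can be obtained from $G$ by edge contractions are exactly the graphs $G/\mathcal W$, and the number of contractions used is the {\em cost} of $\mathcal W$, namely
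\[
\sum_{W\in\mathcal W}(|W|-1)=n-|\mathcal W|.
\]
We call $\mathcal W$ a {\em tree structure} or a {\em path structure} if $G/\mathcal W$ is a tree or a path, respectively. Since witness sets are connected, we have the following.

\begin{observation}
\label{obs:comp}
Let $\mathcal W$ be a witness structure of $G$ and $W\in\mathcal W$. The components of $G-W$ are obtained by taking, for each component of $(G/\mathcal W)-W$, the union of its witness sets.
\end{observation}

\section{\sc Path-Contractibility}
\label{sec:path}

In this section we first show how to assemble a solution from a list of candidate witness sets. The argument is the same for paths and trees, so we give it for both. We then construct the list for paths.

\begin{lemma}
\label{lem:assemble}
Let $G$ be a connected graph and $\mathcal F$ a family of connected sets of $G$. In time $(1+|\mathcal F|)\,n^{O(1)}$ we can find a cheapest tree structure $\mathcal W\subseteq\mathcal F$ of $G$, or conclude that there is none. The same holds for path structures.
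\end{lemma}

\begin{proof}
A {\em piece} is a pair $(W,A)$, where $W\in\mathcal F$ and either $A=V$ or $A=V\setminus C$ for a component $C$ of $G-W$. Thus $W\subseteq A$, and every vertex of $A$ with a neighbor outside $A$ lies in $W$. The {\em parts} of the piece are the components of $G[A\setminus W]$. For paths, we admit only pieces with at most one part. Define
\[
f(A)=\max_{(W,A)\text{ a piece}}\Bigl(1+\sum_{A'\text{ a part of }(W,A)}f(A')\Bigr),
\]
where an empty maximum is $-\infty$. There are at most $n|\mathcal F|$ pieces. We process them in order of increasing $|A|$ and store the finite values of $f$ in a binary trie, which takes the stated time. It remains to show that $f(V)$ is the largest number of sets in a structure contained in $\mathcal F$.

Suppose $f(A)$ is finite. We construct by induction a tree structure of $G[A]$ that consists of $f(A)$ sets from $\mathcal F$, and has a {\em root} set containing every vertex of $A$ with a neighbor outside $A$. Let $(W,A)$ attain the maximum. Each part $A'$ satisfies $\emptyset\ne N(A')\subseteq W$. So the root of the structure of $G[A']$ is adjacent to $W$, and no other edges of $G$ leave $A'$ than those from this root to $W$. Hence $W$ and the structures of the parts together form the required structure, with root $W$. If every piece has at most one part, the result is a path with its root at an end.

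Conversely, let $\mathcal W\subseteq\mathcal F$ be a tree or path structure. Root $G/\mathcal W$, at an end in the case of a path, and let $A_W$ be the union of $W\in\mathcal W$ and its descendants. By Observation~\ref{obs:comp}, $(W,A_W)$ is a piece whose parts are the sets $A_{W'}$ for the children $W'$ of $W$. By induction, $f(A_W)$ is at least the number of witness sets in $A_W$. In particular, $f(V)\ge|\mathcal W|$.
\qed
\end{proof}

\begin{theorem}
\label{thm:path}
There is a deterministic algorithm for {\sc Path-Contractibility} with running time $2^k\,n^{O(1)}$, and hence with running time $4^k+n^{O(1)}$. On a {\sc yes}-instance it outputs a path structure of cost at most $k$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected, as otherwise the answer is {\sc no}. For each vertex $x$, we grow a search tree of pairs $(X,Y)$ from the root $(\{x\},\emptyset)$. If $N(X)\subseteq Y$, we put $X$ in a family $\mathcal F$. Otherwise, provided that $|X|+|Y|<k+3$, we pick $v\in N(X)\setminus Y$ and branch into $(X\cup\{v\},Y)$ and $(X,Y\cup\{v\})$. The set $X$ is always connected and the depth is at most $k+2$, so we obtain at most $2^{k+2}n$ connected sets.

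Let $W$ belong to a path structure of cost at most $k$. The set $W\cup N(W)$ is covered by at most three witness sets, so it has at most $k+3$ vertices. Starting from any $x\in W$, we can therefore follow branches with $X\subseteq W$ and $Y\subseteq N(W)$ until $N(X)\subseteq Y$. At that point $X=W$, because $W$ is connected. Hence $\mathcal F$ contains every path structure of cost at most $k$, and Lemma~\ref{lem:assemble} finds one if it exists. The running time is at most $2^kp(n)$ for a polynomial $p$, and $2^kp(n)\le 4^k+p(n)^2$.
\qed
\end{proof}

\section{\sc Tree-Contractibility}
\label{sec:tree}

In a tree structure, a witness set can be adjacent to arbitrarily many leaves, so we cannot afford to decide on all of its neighbors. We will leave undecided those vertices whose neighbors are all known to lie in the witness set. Such vertices are useful only for making the set connected, and a separate computation chooses among them. We start with two preparatory lemmas. Let $\tau(G)$ be the least number of edge contractions that make $G$ acyclic.

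\begin{lemma}
\label{lem:blocks}
For every graph $G$, the number $\tau(G)$ is the sum of $\tau(H)$ over the blocks $H$ of $G$.
\end{lemma}

\begin{proof}
If $G$ is not 2-connected, split it, between components or at a cut vertex, into two smaller graphs $G_1$ and $G_2$ with at most one common vertex. Contracting a set $F\subseteq E$ gives the union of the graphs obtained by contracting $F\cap E(G_i)$ in $G_i$, for $i=1,2$. These again have at most one common vertex, so their union is acyclic exactly when both are. Thus $\tau(G)=\tau(G_1)+\tau(G_2)$, and the lemma follows by induction.
\qed
\end{proof}

\begin{lemma}
\label{lem:steiner}
Let $X\ne\emptyset$ and $I$ be disjoint vertex sets such that $N(v)\subseteq X$ for all $v\in I$. In time $2^{c(X)}\,n^{O(1)}$ we can find a smallest connected set $W$ with $X\subseteq W\subseteq X\cup I$, or conclude that there is none.
\end{lemma}

\begin{proof}
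Build a digraph whose nodes are the $2^{c(X)}$ unions of components of $G[X]$. For each node $U$ and each $v\in I\cap N(U)$, add an arc labeled $v$ from $U$ to the union of the components that meet $U\cup N(v)$. Fix a component $U_0$. Along any path from $U_0$, the current node together with the labels used so far is a connected set of $G$. So every path from $U_0$ to $X$ yields a feasible set $W$.

Conversely, let $X\cup S$ be connected, with $S\subseteq I$. As $S$ is independent, for every node $U\notin\{\emptyset,X\}$ some $v\in S$ has neighbors in both $U$ and $X\setminus U$. The arc labeled $v$ leads to a larger node, which contains $N(v)$. Repeating this step gives a path from $U_0$ to $X$ with distinct labels from $S$. Hence a shortest path, found by breadth-first search, yields a smallest $W$.
\qed
\end{proof}

We now construct the list of candidates. A {\em state} is a pair $(X,Y)$ of disjoint vertex sets with
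\begin{equation}
\label{eq:state}
2|X|+|Y|\le 2k+2 .
\end{equation}
The intended meaning is that $X$ lies in the witness set we are looking for, and $Y$ lies in other big witness sets. The three branches below correspond to $v$ being in the set we are looking for, being a leaf, and being in another big witness set.

\begin{branchrule}
\label{rule:branch}
Given a state $(X,Y)$, pick a vertex $v\in N(X)\setminus Y$ for which the set $D=N(v)\setminus X$ is not empty. Branch into the following pairs, discarding those that are not states:
\begin{enumerate}
\item[(a)] $(X\cup\{v\},\,Y)$;
\item[(b)] $(X\cup D,\,Y)$;
\item[(c)] $(X,\,Y\cup\{v\})$ if $|D|\ge2$, and $(X,\,Y\cup\{v\}\cup D)$ if $|D|=1$.
\end{enumerate}
\end{branchrule}

A state is {\em final} if there is no such vertex $v$. For each vertex $x$, we grow a search tree from the root $(\{x\},\emptyset)$ by applying Rule~\ref{rule:branch} as long as possible. In a final state $(X,Y)$, every vertex of $I=N(X)\setminus Y$ has all its neighbors in $X$, and we apply Lemma~\ref{lem:steiner} to $X$ and $I$. Let $\mathcal F(G,k)$ consist of the connected sets found in this way, together with all one-vertex sets.

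\begin{lemma}
\label{lem:time}
The family $\mathcal F(G,k)$ can be computed in time $4^k\,n^{O(1)}$.
\end{lemma}

\begin{proof}
Give each state the measure
\[
\mu(X,Y)=2k+2-2|X|-|Y|+c(X).
\]
By~(\ref{eq:state}) we have $\mu(X,Y)\ge c(X)$. Adding a vertex to $Y$ lowers $\mu$ by $1$. Adding a vertex to $X$ lowers $\mu$ by at least $1$, and by at least $2$ if the vertex has a neighbor in $X$. So the branches lower $\mu$ by at least the following amounts.
\[
\begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}c}
 & \text{(a)} & \text{(b)} & \text{(c)}\\ \hline
|D|\ge2 & 2 & 2 & 1\\
D=\{u\},\ u\notin Y & 2 & 1 & 2\\
D=\{u\},\ u\in Y & 2 & \text{discarded} & 1
\end{array}
\]
Since $\frac14+\frac14+\frac12=1$, the sum of $2^\mu$ over the children of a state is at most the value of $2^\mu$ at that state. The root has measure $2k+1$, so the leaves of each search tree satisfy
\[
\sum_{\text{leaves }(X,Y)}2^{c(X)}\ \le\sum_{\text{leaves }(X,Y)}2^{\mu(X,Y)}\ \le\ 2\cdot4^k .
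\]
This bounds both the number of leaves and, up to a polynomial factor, the total time spent in Lemma~\ref{lem:steiner}. There are $n$ search trees, and each has depth at most $n$ because $X\cup Y$ grows at every step.
\qed
\end{proof}

\begin{lemma}
\label{lem:complete}
If $G$ is 2-connected and $\tau(G)\le k$, then $\mathcal F(G,k)$ contains a tree structure of $G$ of cost $\tau(G)$.
\end{lemma}

\begin{proof}
Among the tree structures of cost $\tau(G)$, let $\mathcal W$ have the fewest sets outside $\mathcal F(G,k)$. Suppose that some $W\in\mathcal W$ is outside $\mathcal F(G,k)$, and let $B$ be the union of the big witness sets other than $W$. A big witness set contributes at least half of its size to the cost, so $|W|-1+|B|/2\le k$. Call a pair $(X,Y)$ {\em good} if $X\subseteq W$ and $Y\subseteq B$. Every good pair satisfies~(\ref{eq:state}) and is therefore a state.

For any $x\in W$, the root $(\{x\},\emptyset)$ is good. We claim that Rule~\ref{rule:branch}, applied to a good state and a vertex $v$, always produces a good child.
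\begin{itemize}
\item If $v\in W$, then branch (a) is good.
\item If $\{v\}$ is a witness set other than $W$, then it is adjacent to $W$. It is a leaf of $G/\mathcal W$, as otherwise $v$ would be a cut vertex by Observation~\ref{obs:comp}. So $D\subseteq W$, and branch (b) is good.
\item Otherwise $v\in B$. Then $v$ has a neighbor in its own witness set, and this neighbor lies in $D\cap B$. So $D\subseteq B$ if $|D|=1$, and branch (c) is good.
\end{itemize}

Hence the search reaches a good final state $(X,Y)$. Let $I=N(X)\setminus Y$ and $M=X\cup I$. Every edge that leaves $M$ goes from $X$ to $Y$. As $W$ is connected, contains $X$ and avoids $Y$, we get $X\subseteq W\subseteq M$. So Lemma~\ref{lem:steiner} has put a set $W'$ in $\mathcal F(G,k)$ with $X\subseteq W'\subseteq M$ and $|W'|\le|W|$.

Each vertex of $M\setminus W$ has all its neighbors in $X$, so it forms a small witness set, which is a leaf attached to $W$. Replace $W$ and these leaves by $W'$ and the one-vertex subsets of $M\setminus W'$. The new small sets are leaves attached to $W'$, for the same reason. Outside $M$, the sets $W$ and $W'$ are adjacent to the same witness sets, namely to those adjacent to $X$. Thus we again have a tree structure. Its cost is no larger, and it has fewer sets outside $\mathcal F(G,k)$. This contradicts the choice of $\mathcal W$.
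\qed
\end{proof}

\begin{theorem}
\label{thm:tree}
There is a deterministic algorithm for {\sc Tree-Contractibility} with running time $4^k\,n^{O(1)}$. On a {\sc yes}-instance it outputs at most $k$ edges whose contraction makes $G$ acyclic.
\end{theorem}

\begin{proof}
For each block $H$ of $G$, compute $\mathcal F(H,k)$, and use Lemma~\ref{lem:assemble} to find a cheapest tree structure of $H$ contained in it. Let $t_H$ be its cost, with $t_H=\infty$ if there is none. By Lemma~\ref{lem:time}, this takes time $4^k\,n^{O(1)}$. We always have $t_H\ge\tau(H)$, and Lemma~\ref{lem:complete} gives equality when $\tau(H)\le k$. By Lemma~\ref{lem:blocks}, it follows that $\tau(G)\le k$ if and only if $\sum_H t_H\le k$. In that case we output the edges of a spanning tree of each witness set found.
\qed
\end{proof}

\section{Concluding remarks}

Color coding was used in~\cite{HHLLP11} to separate all adjacent big witness sets from each other simultaneously. Lemma~\ref{lem:assemble} makes this unnecessary, since witness sets can be found separately and combined afterwards. Our algorithms store tables of exponential size, so they do not replace the randomized polynomial-space algorithm for trees in~\cite{HHLLP14}. The first two cases in the proof of Lemma~\ref{lem:time} leave no slack, and we close with the question of whether {\sc Tree-Contractibility} can be solved in time $(4-\varepsilon)^k\,n^{O(1)}$ for some $\varepsilon>0$.

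\end{document}
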